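\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title[Cosmetic crossings without sutured manifolds]{Cosmetic crossings of genus one knots without sutured manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balm and Kalfagianni showed that a genus one knot with a cosmetic crossing is algebraically slice, and that its double branched cover has finite cyclic first homology. We give an elementary proof of both statements. Gabai's theorem on Dehn filling and the Thurston norm, on which the earlier proofs depend, is replaced by Euler characteristic counts on two Seifert surfaces.
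\end{abstract}

\maketitle

\section{Introduction}

It is not known whether a crossing change can preserve a knot for a nontrivial reason. A \emph{crossing disc} for an oriented knot $K\subset S^3$ is a disc $D$ whose interior meets $K$ transversely in two points of opposite sign. Surgery with coefficient $\pm1$ on the \emph{crossing circle} $L=\partial D$ changes a crossing of $K$ and produces a knot $K'$. The crossing is \emph{nugatory} if $L$ bounds a disc that misses $K$. It is \emph{cosmetic} if it is not nugatory and yet $K'$ is isotopic to $K$. Conjecturally there are no cosmetic crossings \cite[Problem 1.58]{kirby}.

The conjecture holds for the unknot \cite{gabai,st}, for 2-bridge knots \cite{torisu} and for fibered knots \cite{kalfagianni}. A recent preprint of Lee \cite{lee} treats knots whose double branched cover is an L-space. For genus one knots, Balm and Kalfagianni \cite{bk} found the following two obstructions, which also appear in their paper with Friedl and Powell \cite{bfkp}.

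\begin{named}{Theorem \ref{aslice}}
An oriented genus one knot $K$ with a cosmetic crossing is algebraically slice, and $\Delta_K(t)\doteq f(t)f(t^{-1})$ for a linear polynomial $f\in\ZZ[t]$.
\end{named}

\begin{named}{Theorem \ref{doublecover}}
If an oriented genus one knot $K$ has a cosmetic crossing, then the first homology of its double branched cover $Y_K$ is finite and cyclic.
\end{named}

Both theorems come from a short computation, once one has a genus one Seifert surface that avoids $L$. The difficulty is to find this surface. In \cite{bk,bfkp} it is supplied by a theorem of Gabai \cite[Corollary 2.4]{gabai}, which rests on taut sutured manifold hierarchies, developed either with foliations or combinatorially \cite{sutured}. Ito's stronger conclusion $\Delta_K\doteq1$ \cite{ito} starts from the same surface and uses the 2-loop polynomial as well.

In this paper we find the surface directly. Our argument is longer than the paragraph in which \cite{bk} invokes Gabai's theorem, but it makes that whole theory unnecessary. It uses only cutting and pasting of surfaces, Euler's formula, and textbook facts about Seifert matrices \cite{lickorish}. We intersect a Seifert surface of $K$ with one of $K'$. The crossing disc pairs up almost all the points where such a surface meets $L$. This nearly halves the number of vertices in the graph of intersection, and Euler's formula then produces a face along which one of the surfaces can be simplified.

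Graphs of intersection were applied to related problems about planar surfaces by Scharlemann \cite{scharlemann} and by Bleiler and Scharlemann \cite{bs}. The comparison of even and odd edges follows Culler, Gordon, Luecke and Shalen \cite{cgls}, and Lemma \ref{count} is a variant of a lemma of Hayashi and Motegi \cite{hm}. Lemma \ref{disjoint} uses the exchange argument of Scharlemann and Thompson \cite{disjoint} and Kakimizu \cite{kakimizu}. The matrix computations are those of \cite{bk}, slightly shortened. To our knowledge the new ingredients are Lemma \ref{small} and the relabelling in the proof of Proposition \ref{weight}.

All manifolds are smooth, Seifert surfaces are connected and oriented, and $\eta(\cdot)$ denotes a closed regular neighborhood. Disjointness of Seifert surfaces refers to the knot exterior.

\section{Crossing circles and Seifert surfaces}

In this section and the next we prove the one case of Gabai's theorem that is needed.

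\begin{prop}\label{avoid}
Let $K'$ be obtained from $K$ by a crossing change with crossing circle $L$. If both knots have genus one, then $K$ has a genus one Seifert surface disjoint from $L$.
\end{prop}

We view $K'$ as the curve $K$ in the surgered sphere, and write $L'$ for the core of the surgery. The links $K\cup L$ and $K'\cup L'$ have the same exterior $X$, and surgery changes linking numbers by the rule
\begin{equation}\label{linking}
\lk'(a,b)=\lk(a,b)\mp\lk(a,L)\lk(b,L).
\end{equation}
Since $\lk(K,L)=0$, the two knots have the same longitude, and every loop in $X$ links them equally. In particular, a Seifert surface of either knot that lies in $X$ is a Seifert surface of both. The disc $D$ also gives a crossing disc for $K'$ bounded by $L'$, so the roles of $K$ and $K'$ are symmetric.

On the torus $T=\partial\eta(L)$, the meridian of $L$, the meridian of $L'$ and the curve $D\cap T$ meet pairwise once. Choose coordinates $(x,y)\in(\RR/\ZZ)^2$ on $T$ in which these curves are $x=\mathrm{const}$, $y=\mathrm{const}$ and $x=y$, respectively. In $D$, take a rectangle $R$ that separates the two points of $K\cap D$ and is swept out by chords from $(s,s)$ to $(-s,-s)$, for $\delta\le s\le\frac12-\delta$. See Figure \ref{fig}.

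\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85,font=\small]
\begin{scope}
\clip (0,0) circle (1.4);
\fill[gray!25] (-0.7,-1.5) rectangle (0.7,1.5);
\draw (-0.35,-1.5)--(-0.35,1.5);
\end{scope}
\draw[thick] (0,0) circle (1.4);
\fill (-1.03,0) circle (2pt);
\fill (1.03,0) circle (2pt);
\node at (0.25,0) {$R$};
\node[above] at (-0.35,1.36) {$(s,s)$};
\node[below] at (-0.35,-1.36) {$(-s,-s)$};
\node[left] at (-1.4,0) {$(0,0)$};
\node[right] at (1.4,0) {$(\frac12,\frac12)$};
\begin{scope}[xshift=7cm]
\draw[thick] (-1.9,0) circle (0.6);
\draw[thick] (1.9,0) circle (0.6);
\draw[thick] (-1.3,0)--(1.3,0);
\fill (-1.9,0) circle (2pt);
\fill (1.9,0) circle (2pt);
\draw (-2.7,0)--(-2.3,0);
\draw (2.3,0)--(2.7,0);
\foreach \p in {-0.85,-0.4,0.85} \draw (\p,-0.2)--(\p,0.2);
\node[left] at (-2.7,0) {$0$};
\node[right] at (2.7,0) {$n+1$};
\node[above] at (-0.85,0.2) {$1$};
\node[above] at (-0.4,0.2) {$2$};
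\node[above] at (0.25,0.2) {$\cdots$};
\node[above] at (0.85,0.2) {$n$};
\end{scope}
\end{tikzpicture}
\caption{Left: the crossing disc, with dots marking $K$. Right: the core of $H$, with ticks marking the discs of a standard surface.}\label{fig}
\end{figure}

Let $H$ be the union of $\eta(L)$ and a thin neighborhood of $R$. It is a regular neighborhood of a graph with two \emph{loops}, which are meridians of $K$, joined by a \emph{bar}. The meridian discs $x=0$ and $x=\frac12$ of $\eta(L)$ are dual to the loops, and we call them \emph{loop discs}. The meridian discs $x=s$ and $x=-s$, joined by a band along their chord, form a \emph{bar disc}, dual to the bar. Using $L'$ and $y$ in place of $L$ and $x$, we obtain a handlebody $H'$ with the same exterior as $H$, and with its own loop discs and bar discs.

\begin{define}
A Seifert surface of $K$ is \emph{standard of weight $n$} if it meets $H$ exactly in the two loop discs and $n$ bar discs. For $K'$ we use $H'$ in the same way.
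\end{define}

Every Seifert surface is isotopic to a standard one: shrink the loops to small meridians and make the bar transverse to the surface. If we surger a standard surface along a disc outside $H$ and discard any closed component, the result is still standard. Indeed, each loop links $K$ once, so its disc cannot be discarded.

We first deal with small weights, for which we need a classical fact.

\begin{lemma}\label{disjoint}
A Seifert surface $F$ that is not of minimal genus is disjoint from some Seifert surface of smaller genus.
\end{lemma}

\begin{proof}
If $F$ is compressible, compress a parallel copy. Otherwise, among Seifert surfaces of smaller genus with boundary disjoint from $\partial F$, let $F_1$ meet $F$ transversely in the fewest circles. Suppose there is at least one. No such circle bounds a disc in $F$, since we could surger $F_1$ along an innermost one. By incompressibility, none bounds a disc in $F_1$ either.

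The surfaces are homologous, so their complementary regions can be numbered by integers that rise by one across $F_1$ and drop by one across $F$. Three values occur around each circle of intersection, but only two occur on the boundary torus. Hence the largest or the smallest value does not occur on the torus. The regions with that value are bounded by subsurfaces $A\subset F_1$ and $B\subset F$.

Form the oriented surfaces $(F\setminus B)\cup A$ and $(F_1\setminus A)\cup B$. The exchange preserves the total Euler characteristic, and it creates no spheres because no piece is a disc. After discarding closed components, we have two Seifert surfaces of total genus at most $g(F)+g(F_1)$, so one has genus less than $g(F)$. After a small isotopy the first misses $F$, and the second meets $F$ in fewer circles than $F_1$ does. This contradicts the choice of $F_1$.
\end{proof}

\begin{lemma}\label{small}
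Suppose that $K$ has genus one and that $K'$ has a standard genus one surface $S'$ of weight at most one. Then $K$ has a genus one Seifert surface disjoint from $L$.
\end{lemma}

\begin{proof}
It suffices to isotope $L$, in the complement of $K$, onto a Seifert surface of $K$ of genus at most two. If that surface has genus one, we then push $L$ off it. If it has genus two, we apply Lemma \ref{disjoint}.

If the weight is zero, $S'$ meets $L'$ in two points of opposite sign. Tube them together by an annulus of $T$. This gives a genus two Seifert surface of $K$ containing a meridian of $L'$. That curve is a longitude of $L$, so it is isotopic to $L$.

If the weight is one, $S'$ meets $L'$ in four points. The two on the bar disc have opposite signs, and hence so do the other two. The signs therefore read $+,+,-,-$ cyclically. Tube along the two arcs of $L'$ that join points of opposite sign. These arcs lie on opposite sides of $S'$. We obtain a genus three Seifert surface $F$ of $K$ that meets $\eta(L)$ in two longitudinal annuli, one on each side of $F$. Thus $\eta(L)$ contains an annulus $A$ that runs from one side of $F$ to the other, with core isotopic to $L$.

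By Lemma \ref{disjoint}, there is a Seifert surface $F_1$ of genus at most two that is disjoint from $F$. We may take it transverse to $A$. Any spanning arc of $A$ closes up in $F$ to a loop linking $K$ once, so it meets $F_1$. Hence $F_1\cap A$ contains a circle parallel to the core of $A$.
\end{proof}

\section{Intersecting two genus one surfaces}

In this section we prove the following statement. By Lemma \ref{small} and symmetry, it implies Proposition \ref{avoid}.

\begin{prop}\label{weight}
If $K$ and $K'$ have genus one, then one of them has a standard genus one surface of weight at most one.
\end{prop}

Choose standard genus one surfaces $S$ and $S'$ of least weights $n$ and $n'$. Assume, for a contradiction, that $n,n'\ge2$. Everything before the final proof is symmetric in $S$ and $S'$.

\subsection{The two graphs}
Let the bar discs of $S$ lie at $x_1<\dots<x_n$, and those of $S'$ at $y_1<\dots<y_{n'}$, with no $x_i$ equal to a $y_j$. Put $x_0=y_0=0$ and $x_{n+1}=y_{n'+1}=\frac12$, and number the loop and bar discs accordingly. Make $S$ and $S'$ transverse in $X$ and disjoint on $\partial\eta(K)$. Surgery along innermost discs removes any circle of intersection that bounds a disc in $S\setminus H$ or $S'\setminus H'$.

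The arcs of intersection are the edges of a graph $G$ on $S$, whose vertices are the $n+2$ discs of $S\cap H$. They are also the edges of a graph $G'$ on $S'$. The \emph{ends} of the edges are the grid points $(\pm x_i,\pm y_j)$ of $T$. Such an end lies on vertex $i$ of $G$ and on vertex $j$ of $G'$. A \emph{corner} is an arc of the boundary of a vertex between consecutive ends. Corners of $G$ are directed by the boundary orientation of $S\setminus\operatorname{int}H$.

Along the boundary of a vertex of $G$, put $\ell=y$ where $y$ increases and $\ell=-y$ where $y$ decreases. The boundary of a bar disc goes once around $x=x_i$, follows the chord, goes around $x=-x_i$ in the opposite direction, and returns along the chord. So $\ell$ has the same value at both ends of each passage along the chord. Give an end the \emph{label} $\pm j\in\ZZ/(2n'+2)$ if $\ell=\pm y_j$ there. We obtain:

\begin{enumerate}
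\item[(a)] \emph{At every corner of $G$ the label rises by one. Each label occurs twice on each bar disc and once on each loop disc.}
\end{enumerate}

The \emph{sign} of an end records whether the boundary of its vertex crosses $S'$ positively or negatively. For $1\le j\le n'$, the labels $j$ and $-j$ correspond to the two directions of crossing the bar disc $j$ of $S'$. As both surfaces are oriented, we have:

\begin{enumerate}
\item[(b)] \emph{The two ends of an edge have opposite signs. For $1\le j\le n'$, all ends labelled $j$ have one sign, and all ends labelled $-j$ have the other.}
\end{enumerate}

Call an edge \emph{even} in $G$ if the numbers of its two vertices have the same parity, and \emph{odd} otherwise. Use the same terms in $G'$.

\begin{enumerate}
\item[(c)] \emph{Every edge is even in exactly one of the two graphs. In particular, an even edge of $G$ has two different labels and is not a loop of $G'$.}
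\end{enumerate}

To see this, recall that every loop in $X$ links $K$ and $K'$ equally, and so meets $S\cup S'$ an even number of times. Hence the complementary regions can be colored alternately black and white, and $T$ becomes a chessboard. At an end, turn $S$ counterclockwise until it reaches $S'$, as seen from outside $X$. The color swept out switches with the parity of $i+j$. Seen from the other end of the edge, the same turn is clockwise. So $i+j$ has different parities at the two ends, which proves (c).

\subsection{Faces}
Euler's formula gives the following.

\begin{enumerate}
\item[(d)] \emph{A graph with $v\ge1$ vertices and more than $v-\chi(F)$ edges, in the interior of a compact connected surface $F$, has a disc face that misses $\partial F$.}
\end{enumerate}

The next lemma will be applied to two different labellings.

\begin{lemma}\label{count}
Label the ends of $G$ by $\ZZ/q$, with $q\ge2$, so that at each corner the label stays the same or rises by one. Fix a label $u$. Let $\Gamma\subset G$ consist of all the vertices and some edges, each of which has an end where the label has just risen to $u$. Let $\Omega$ be a disc face of $\Gamma$ such that every edge of $G$ in or on $\Omega$ has two different labels. Then $\Omega$ contains a disc face of $G$ whose corners all rise from $r$ to $r+1$, for a single $r$.
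\end{lemma}

\begin{proof}
Rename the labels $1,\dots,q$ in cyclic order, with $u=1$. Call a corner from $q$ to $1$ a \emph{wrap}. As we go around a face in the direction of its corners, call an edge an \emph{ascent} if the label increases along it.

The $k$ edges inside $\Omega$ cut it into $k+1$ disc faces, and each is an ascent on exactly one of its sides. Each ascent on $\partial\Omega$ comes right after a wrap. So in total the ascents outnumber the wraps by at most $k$, and some face $f$ has no more ascents than wraps.

Every wrap is followed by an ascent, so in $f$ every ascent follows a wrap. Every wrap is also preceded by an ascent. Hence if $f$ has a wrap, then all its corners are wraps. If it has none, then each edge of $f$ lowers the label by at least one, while each corner raises it by at most one. The total change is zero, so each edge lowers it by exactly one and each corner raises it by exactly one.
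\end{proof}

Call a disc face of $G$ a \emph{$j$-face} if each of its corners runs between the discs $j$ and $j+1$ of $S'$, in either direction, and has ends of opposite signs.

\begin{lemma}\label{tube}
Let $f$ be a $j$-face of $G$. Then two edges of $f$ are loops of $G'$, based at $j$ or $j+1$, which cut off disjoint discs from $S'$ minus these two vertices.
\end{lemma}

\begin{proof}
The discs of $S'$ cut $H'$ into balls. The corners of $f$ lie on the boundary of the ball $Z$ between the discs $j$ and $j+1$. Signs alternate around $f$, so $f$ meets $S'$ always from the same side. Replace these two discs of $S'$ by the complementary annulus $A\subset\partial Z$. If one of them is a loop disc, then $\partial Z$ contains two copies of it. In that case we remove the copy on which the corners end, and push the other copy, which is part of $A$, slightly into $Z$.

The result is a genus two Seifert surface $S^*$ of $K'$ with $S^*\cap f=\partial f$. Pushing $A\cap\partial H'$ out of $H'$ makes it standard, of weight $n'-1$ or $n'-2$. If $f$ were a compressing disc, we would obtain a standard surface of genus at most one and weight less than $n'$, which is impossible. So $\partial f$ bounds a disc in $S^*$.

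Both circles of $\partial A$ meet this disc in arcs. Take two disjoint outermost subdiscs. Each is bounded by an arc of $\partial A$ and an arc of $\partial f$ whose endpoints lie on the same circle of $\partial A$. Corners join different circles, so the latter arc is an edge, and the subdisc lies outside $A$.
\end{proof}

\begin{lemma}\label{even}
Let $F$ be $S$ or a disc in $S$. Suppose that $F$ contains $v\ge1$ vertices in its interior and misses the others. Then any given label occurs on at most $v-\chi(F)$ even edges lying in $F$.
\end{lemma}

\begin{proof}
Otherwise, by (d), these edges and vertices have a disc face $\Omega$. The vertices around $\Omega$ all have the same parity, so every edge in or on $\Omega$ is even. By (a), (c) and Lemma \ref{count}, $\Omega$ contains a disc face whose corners all rise from $r$ to $r+1$. Its edges join these two labels. By (b), one of the labels has a fixed sign, so the other has the opposite sign throughout this face. It is therefore a $j$-face. By (c), none of its edges is a loop of $G'$, contrary to Lemma \ref{tube}.
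\end{proof}

\subsection{The count}

\begin{proof}[Proof of Proposition \ref{weight}]
By symmetry, assume $n\ge n'\ge2$. We first find a loop of $G'$ that cuts off a disc, and then show that no such loop can exist.

\smallskip
\emph{Step 1.} Relabel the ends of $G$ as follows. Change each label $0$ to $1$ or $-1$, whichever has the sign of that end. Likewise change each label $n'+1$ to $n'$ or $-n'$. The new labels have the cyclic order
\[
1,\dots,n',-n',\dots,-1,
\]
and at each corner the label stays the same or advances one step. Every new label has a fixed sign, so by (b) \emph{every} edge now has two different labels.

The label advances to $1$ at exactly $2n+2$ ends, and these lie on distinct edges. Since $n\ge2$,
\[
2n+2>(n+2)-\chi(S).
\]
By (d) and Lemma \ref{count}, $G$ has a disc face $f$ whose corners all make the same step. The two labels of that step have opposite signs, because the edges of $f$ join them. So $f$ is a $j$-face. Here $j=0$ if the step is from $-1$ to $1$, and $j=n'$ if it is from $n'$ to $-n'$. For any other step, all edges of $f$ join the vertices $j$ and $j+1$ of $G'$, which Lemma \ref{tube} forbids.

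Reversing the bar if necessary, assume $j=0$. At most one of the two discs given by Lemma \ref{tube} contains the vertex $n'+1$. So some loop of $G'$, based at a vertex $w\in\{0,1\}$, cuts off a disc $E\subset S'$ whose set of vertices $J$ lies in $\{2,\dots,n'\}$. We allow $J$ to be empty.

\smallskip
\emph{Step 2.} Return to the original labels, and put $N=n+1$. Thus $G'$ has $2N$ labels. Consider the graph formed by $J\cup\{w\}$ and the even edges of $G'$ in $E$, including the loop.

Suppose this graph is connected. Then every edge in $E$ is even. By (a) and (c), a label of the loop occurs on at least $2|J|+1$ of these edges. But Lemma \ref{even}, applied to a neighborhood of $E\cup w$, allows only $|J|$.

So the graph has a component not containing $w$. An innermost such component $\Lambda$ lies in a disc that misses all other vertices. Its $k$ vertices have the same parity and belong to $\{2,\dots,n'\}$, so $2k\le n'$. They carry $4Nk$ ends. By Lemma \ref{even} for $G'$, at most $2N(k-1)$ of these ends belong to even edges of $G'$.

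By (c), the remaining ends, at least $2N(k+1)$ of them, belong to even edges of $G$. There they carry only the $2k$ labels $\pm i$, where $i$ is a vertex of $\Lambda$. By Lemma \ref{even} with $F=S$, each label accounts for at most $n+3=N+2$ of them. Therefore
\[
2N(k+1)\le 2k(N+2),\qquad\text{that is,}\qquad N\le 2k.
\]
This contradicts $2k\le n'\le n<N$.
\end{proof}

\section{The Seifert form of a knot with a cosmetic crossing}

A genus one knot is \emph{algebraically slice} if its Seifert form vanishes on a rank one summand of the first homology of a genus one Seifert surface. We write $\doteq$ for equality up to a unit of $\ZZ[t,t^{-1}]$.

\begin{theorem}\label{aslice}
An oriented genus one knot $K$ with a cosmetic crossing is algebraically slice, and $\Delta_K(t)\doteq f(t)f(t^{-1})$ for a linear polynomial $f\in\ZZ[t]$.
\end{theorem}

\begin{proof}
Since $K'$ is isotopic to $K$, Proposition \ref{avoid} gives a genus one Seifert surface $S$ disjoint from $L$. In general position, $S\cap D$ consists of circles and one arc $\alpha$, which joins the two points of $K\cap D$. Shrinking $D$ to a neighborhood of $\alpha$ moves $L$ by an isotopy in the complement of $K$, so we may assume $S\cap D=\alpha$.

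If $\alpha$ separated $S$, it would cut off a disc. Pushing the interior of $D$ across that disc would remove both intersections with $K$, and the crossing would be nugatory. So $H_1(S)$ has a basis of curves $a_1,a_2$ such that $a_1$ crosses $\alpha$ once and $a_2$ misses it. By \eqref{linking}, the Seifert matrices of $S$ for $K$ and for $K'$ are
\[
V=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
V'=\begin{pmatrix}a\pm1&b\\c&d\end{pmatrix},\qquad |b-c|=1 .
\]
The Alexander polynomial, normalized to be symmetric with value $1$ at $t=1$, is
\[
t^{-1}\det(V-tV^T)=1+(t-2+t^{-1})\det V .
\]
Hence $\det V=\det V'$, which means $d=0$. The Seifert form thus vanishes on the summand generated by $a_2$, and $\Delta_K(t)\doteq(b-ct)(b-ct^{-1})$.
\end{proof}

\section{A second obstruction: the double branched cover}

The same two matrices control the homology of $Y_K$.

\begin{theorem}\label{doublecover}
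If an oriented genus one knot $K$ has a cosmetic crossing, then the first homology of its double branched cover $Y_K$ is finite and cyclic.
\end{theorem}

\begin{proof}
Keep the notation above, and let $m=b+c$, an odd number. Since $K'$ is isotopic to $K$, the group $H_1(Y_K)$ is presented by each of
\[
V+V^T=\begin{pmatrix}2a&m\\m&0\end{pmatrix},\qquad
V'+V'^{\,T}=\begin{pmatrix}2a\pm2&m\\m&0\end{pmatrix}.
\]
So it has order $m^2$. If it were not cyclic, it would surject onto $(\ZZ/p)^2$ for some prime $p$, and both matrices would vanish modulo $p$. Then $p$ would divide both $2$ and $m$, which is impossible.
\end{proof}

\end{document}
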